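# ON THE ACCUMULATION OF EIGENVALUES ON DEGENERATING KÄHLER–EINSTEIN MANIFOLDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compact complex manifold $X$ with ample canonical bundle has a unique Kähler metric with $\mathrm{Ric}=-g$. For $w\ge 0$ we consider the weighted counting function
$$N_{X,w}(T)=\sum_{\lambda\le T}(T-\lambda)^w$$
of its Laplace eigenvalues. In complex dimension one $X$ is a hyperbolic surface, and the growth of $N_{X,w}(T)$ under degeneration is known from [Wo], [He], [JiZ] and [HJL]. We determine it in every dimension, for all degenerations $X_t\to X_0$ whose stable model is divisorially log terminal (dlt). The total space may be singular, as it is when a hypersurface breaks up into hyperplanes.

The normal crossing part of $X_0$ is divided into strata. A stratum has *depth* $j$ if it lies on exactly $j+1$ components, and every stratum carries a Kähler–Einstein metric of its own.

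**Theorem.** *Let $X_t$ be a dlt degeneration (Definition 1.1). Let $\mathcal S_j$ be the set of strata of depth $j$, let $k$ be the largest depth that occurs, and put $\Lambda=\log\log|t|^{-2}$. Every stratum has discrete spectrum below $1/4$, with $0$ as a simple eigenvalue, and the strata of depth $k$ have purely discrete spectrum. Fix $w\geq 0$, $0\le j\le k$ and $T\geq 0$, with $T<(j+1)/4$ if $j<k$. Then, as $t\to0$:*

a) *If $j=0$, then $N_{X_t,w}(T)\to\sum_{Y\in\mathcal S_0}N_{Y,w}(T)$. When $w=0$ we assume here that $T$ is not an eigenvalue of any $Y\in\mathcal S_0$.*

b) *If $j\ge1$, then*
$$N_{X_t,w}(T)=\frac{(j+1)\,\Gamma(w+1)}{(4\pi)^{j/2}\,\Gamma(w+1+j/2)}\sum_{Y\in\mathcal S_j}N_{Y,\,w+j/2}\Big(T-\frac j4\Big)\,\Lambda^j+o(\Lambda^j).$$

c) *If the total space is smooth and $X_0$ has simple normal crossings, then the error in* (b) *is $O(\Lambda^{j-1})$.*

Thus the single threshold $1/4$ of the theory of surfaces becomes a sequence $1/4,2/4,\dots,k/4$, and the exponent of growth increases by one at each of them. In particular, the spectra of the smooth fibres determine the number of cells of each dimension in the dual complex of $X_0$.

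## §1. Degenerating families and reference metrics.

We write $dd^c=\sqrt{-1}\,\partial\bar\partial$, and $[u]=\sqrt{-1}\,\partial u\wedge\bar\partial u$ for a real function $u$. The Laplacian is the non-negative Riemannian one. For a Kähler form $\omega$ this means
$$\Delta u=-2\,\mathrm{tr}_\omega dd^cu,\qquad |\nabla u|^2=2\,\mathrm{tr}_\omega[u].$$
The parameter $t$ is small and non-zero, and $L=\log|t|^{-2}$, so that $\Lambda=\log L$. Positive constants $C,c$, and those implied by $\asymp$, are independent of $t$.

**Definition 1.1.** A *dlt degeneration* is the restriction to a small disc, with coordinate $t$, of a flat projective family $\mathcal X$ over a smooth algebraic curve, subject to the following conditions.

i) $\mathcal X$ is normal, and $K_{\mathcal X}$ is $\mathbf Q$-Cartier and relatively ample.

ii) For $t\neq0$ the fibre $X_t$ is a connected manifold of dimension $n$, and $X_0=\sum_{a\in\mathcal A}D_a$ is reduced.

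iii) Let $Z\subset X_0$ be the set where $\mathcal X$ is singular or $X_0$ fails to have simple normal crossings. Every divisor over $\mathcal X$ with centre in $Z$ has positive log discrepancy with respect to $(\mathcal X,X_0)$.

A *stratum* with index set $J\subset\mathcal A$ is a connected component of
$$\bigcap_{a\in J}D_a\setminus\Big(Z\cup\bigcup_{l\notin J}D_l\Big).$$
Its depth is $|J|-1$. The strata of depth $j$ are manifolds of dimension $n-j$, and they correspond to the $j$-cells of the dual complex [dFKX].

Fix a metric on $K_{\mathcal X}$ whose curvature $\theta$ is a Kähler form. It defines volume forms $\Omega_t$ on $X_t$ with $dd^c\log\Omega_t=\theta$. The Kähler–Einstein metric of Aubin and Yau is given by
$$\omega_t=\theta+dd^c\varphi_t,\qquad \omega_t^n=e^{\varphi_t}\Omega_t .$$

By blowing up centres lying over $Z$, choose a log resolution $\tilde{\mathcal X}\to\mathcal X$ in which the preimage of $Z$ is a divisor $\bigcup_{e\in\mathcal E}E_e$. Let $E_a$ be the strict transform of $D_a$. The central fibre is $\sum m_\nu E_\nu$, where $\nu$ runs over $\mathcal A\cup\mathcal E$ and $m_a=1$ for $a\in\mathcal A$. Let $s_\nu$ be the canonical section of $\mathcal O(E_\nu)$ and put $y_\nu=-\log\|s_\nu\|^2$. Then $\sum m_\nu y_\nu=L+O(1)$ on $X_t$.

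Some combination of the $E_e$ with negative coefficients is ample over $\mathcal X$. We can therefore choose the Hermitian metrics and numbers $c_e>0$ so that, with
$$h=8|\mathcal A|+\sum_{e\in\mathcal E}c_ey_e,$$
the form $\tilde\theta=\theta-dd^ch$ extends to a Kähler form on $\tilde{\mathcal X}$. The function $h$ is large precisely near $Z$. Put
$$\psi=2\log L-2\sum_{a\in\mathcal A}\log y_a,\qquad \psi_0=-h-2\sum_{e\in\mathcal E}\log y_e .$$
Scale the metrics so that all $y_\nu$ exceed a large constant. Then
$$\omega_0:=\theta+dd^c\psi_0\asymp\tilde\theta+\sum_e[\log y_e],\qquad \hat\omega:=\theta+dd^c(\psi+\psi_0)\asymp\tilde\theta+\sum_\nu[\log y_\nu].\tag{1.1}$$

An *adapted chart* on $\tilde{\mathcal X}$ is a polydisc of radius $2$ with coordinates $((z_\nu)_{\nu\in S},z')$, in which $E_\nu=\{z_\nu=0\}$ for $\nu\in S$, the other $y_\nu$ are bounded, and $t$ is a constant multiple of $\prod z_\nu^{m_\nu}$. Fix finitely many of them whose unit polydiscs cover the central fibre.

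Let $x\in X_t$ lie in one of these unit polydiscs. Choose $o\in S$ with $|z_o(x)|$ minimal, so that $y_o(x)\asymp L$. For a small fixed $c$, set
$$z_\nu=z_\nu(x)\exp\big(c\,y_\nu(x)\zeta_\nu\big)\quad(\nu\ne o),\qquad z'=z'(x)+c\,\zeta',$$
and solve for $z_o$. This gives a local biholomorphism from the unit polydisc of $\mathbf C^n$ to $X_t$, which we call the *quasi-chart* at $x$.

**Lemma 1.2.** *In quasi-charts, $\hat\omega$ is uniformly equivalent to the Euclidean metric and has uniformly bounded derivatives of each order. There is an $\alpha>0$ such that*
$$e^{-Ch}\,\hat\omega^n\le e^{\psi}\Omega_t\le Ce^{-\alpha h}\,\hat\omega^n .\tag{1.2}$$

*Proof.* In a quasi-chart we have $|z_\nu|\le Ce^{-y_\nu(x)/4}$, and each differentiation of $z_\nu$ costs a factor $O(y_\nu(x))$. Hence smooth functions on $\tilde{\mathcal X}$, and the functions $(y_\nu/y_\nu(x))^{\pm1}$, are bounded with all derivatives. By (1.1),
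$$\hat\omega\asymp|dz'|^2+\sum_{\nu\in S}\Big|\frac{dz_\nu}{y_\nu z_\nu}\Big|^2.$$
On $X_t$ the term with $\nu=o$ is dominated by the others. This proves the first assertion.

Let $\Omega^{\log}$ be the squared modulus of $\bigwedge_{\nu\neq o}dz_\nu/z_\nu\wedge dz'$, and let $\alpha_e>0$ be the log discrepancy of $E_e$. Then
$$\hat\omega^n\asymp L^2\prod_\nu y_\nu^{-2}\;\Omega^{\log},\qquad \Omega_t\asymp e^{-\sum\alpha_ey_e}\,\Omega^{\log}.$$
Thus $e^\psi\Omega_t/\hat\omega^n\asymp\prod_e y_e^2e^{-\alpha_ey_e}$, which gives (1.2). □

**Remark 1.3.** When $Z$ is empty, $\hat\omega$ is the approximate metric of Ruan [Ru]. Extending work of Tian [Ti], he proved that $\omega_t\asymp\hat\omega$ in that case; see also [LL]. For general $Z$ we have no such model. We shall instead show that low eigenvalues are insensitive to a neighbourhood of $Z$.

## §2. Estimates for the potential.

We begin with an explicit subsolution. Choose $A$ so large that the functions $p_a=y_a+Ah$ satisfy $dd^cp_a\le A\theta$. This is possible because $dd^ch=\theta-\tilde\theta$. Then
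$$-dd^c\log p_a\ge[\log p_a]-\theta/h,\qquad -dd^c\log h\ge[\log h]-\theta/h.\tag{2.1}$$
With $\beta=\min(1/4,\alpha/6n)$, define
$$\psi'=2\log L-2\sum_{a\in\mathcal A}\log p_a+e^{\beta\psi_0},\qquad\omega'=\theta+dd^c\psi'.$$
Note that $\psi-C\log h\le\psi'\le\psi+1$.

**Lemma 2.1.** *We have $\omega'\ge\theta/2$ and $(\omega')^n\ge c\,e^{\alpha h/2}e^\psi\Omega_t$.*

*Proof.* We have $dd^ce^{\beta\psi_0}\ge\beta e^{\beta\psi_0}(\omega_0-\theta)$ and $c\,e^{-2\beta h}\le e^{\beta\psi_0}\le1$. Together with (2.1), this gives
$$\omega'\ge\theta/2+2\sum_a[\log p_a]+c\,e^{-2\beta h}\omega_0 .$$
Since $p_a\le Chy_a$ and $[h]\le Ch^2\omega_0$, we also have $[\log y_a]\le Ch^2([\log p_a]+\omega_0)$. Therefore $\omega'\ge\theta/2+c\,e^{-3\beta h}\hat\omega$. Now apply (1.2). □

**Theorem 2.2.** *On $X_t$ the following estimates hold.*

a) $\varphi_t\ge\psi'-C$ *and* $\omega_t^n\le C\hat\omega^n$.

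b) $|\varphi_t-\psi|\le C\log h$.

c) $e^{-Ch}\hat\omega\le\omega_t\le e^{Ch}\hat\omega$.

*Proof.* At a minimum of $\varphi_t-\psi'$ we have $\omega_t\ge\omega'$, so $\varphi_t\ge\psi'-C$ there by Lemma 2.1. This proves the first half of (a). The second half is the Ahlfors–Schwarz lemma for volume forms, applied at the centre of a quasi-chart.

The lower bound in (b) follows from (a). By (a) and (1.2) we also have
$$\varphi_t\le\psi+Ch.\tag{2.2}$$
In particular $\varphi_t$ is uniformly bounded above outside any fixed neighbourhood of $Z$.

We claim that $\varphi_t\le C$ everywhere. Let $p\in Z$. Since $\dim Z\le n-1$, there is a local holomorphic map $f$ to $\mathbf C^{n-1}$ such that $p$ is an isolated point of $Z\cap f^{-1}(0)$. Take a small ball about $p$ in a local embedding of $\mathcal X$. For $x\in X_t$ close to $p$, the analytic set $X_t\cap f^{-1}(f(x))$ has positive dimension at every point, and it meets the boundary sphere outside a fixed neighbourhood of $Z$. Adding a smooth local potential of $\theta$ makes $\varphi_t$ plurisubharmonic. The maximum principle on this set then proves the claim.

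Now fix $x\in X_t$ and a small constant $c_0$. If $h(x)\ge c_0L$, the upper bound in (b) follows from the claim and $|\psi|\le C\log L$.

Otherwise $y_o(x)\ge L/(3|\mathcal A|)$ for some $o\in\mathcal A$. In an adapted chart, let the exceptional coordinates vary over the product of annuli $e^{-c_1L}\le|z_e|\le1$. Solve for $z_o$, and keep the other coordinates fixed. If $c_1$ and then $c_0$ are small, this product embeds in $X_t$ and contains $x$. On it $y_o\asymp L$, and hence $\psi=\psi(x)+O(1)$.

On the torus where all $|z_e|=1$ the function $h$ is bounded, so $\varphi_t\le\psi(x)+C$ by (2.2). On the rest of the distinguished boundary some $|z_e|$ equals $e^{-c_1L}$, and $\varphi_t\le C\le\psi(x)+C\log L$. The maximum principle for $\varphi_t+CL^{-1}\log L\sum_e\log|z_e|$ gives
$$\varphi_t(x)\le\psi(x)+C+C\,\frac{\log L}{L}\,h(x)\le\psi(x)+C\log h(x),$$
because $8\le h(x)\le L$. This proves (b).

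For (c), put $\tau=\mathrm{tr}_{\omega_t}\hat\omega$ and $u=\varphi_t-\psi-\psi_0$. By (b), $-C\le u\le Ch$. The curvature of $\hat\omega$ is bounded, so the Chern–Lu inequality gives
$$\mathrm{tr}_{\omega_t}dd^c\log\tau\ge-1-K\tau$$
for a constant $K$. Also $\mathrm{tr}_{\omega_t}dd^cu=n-\tau$. Hence $\tau\le C$ at a maximum of $\log\tau-(K+1)u$, and so $\tau\le e^{Ch}$ everywhere. With $\omega_t^n\le C\hat\omega^n$ this gives (c). □

**Remark 2.3.** The use of $h$ as a barrier in (c) goes back to Tsuji [Ts]. Bounds for the potentials of general stable families are found in [So] and [DGG]. What we need in addition is the accuracy of (b): where $h$ is bounded, it determines $\varphi_t$ up to a bounded error, however close the point is to a stratum.

## §3. Limits along the strata.

Let $Y$ be a stratum of depth $d$ with index set $J$. Choose $o\in J$ and put $B=J\setminus\{o\}$. Near a point of $Y$ there are coordinates $((z_a)_{a\in J},z')$ with $t=\prod z_a$. In them,
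$$\Omega_t=e^\phi\prod_{a\in B}\frac{\sqrt{-1}\,dz_a\wedge d\bar z_a}{|z_a|^2}\wedge dV(z'),\qquad dd^c\phi=\theta .$$
The residue $\Omega_Y=e^\phi dV(z')$ is a well-defined volume form on $Y$. The function $h_Y=h+\sum_{l\in\mathcal A\setminus J}p_l$ is proper on $Y$ and satisfies $dd^ch_Y\le C\theta$.

Let $t\to0$ along a sequence, and suppose given scales $\sigma_a\to\infty$ with $\sigma_a/L\to\kappa_a\in[0,\infty)$ for $a\in B$. Introduce *rescaled coordinates* $(z',\zeta)$ on $X_t$ by $z_a=e^{-\sigma_a\zeta_a}$, and put
$$\xi_a=\zeta_a+\bar\zeta_a\quad(a\in B),\qquad \xi_o=1-\sum_{a\in B}\kappa_a\xi_a,$$
$$P=\{\xi\in\mathbf R^B:\ \xi_a>0\text{ for all }a\in J\},\qquad \hat F=-2\sum_{a\in J}\log\xi_a .$$
The domain $P$ is a product of a simplex and half-lines.

**Lemma 3.1.** *There is a smooth strictly convex function $F$ on $P$ with*
$$\det(F_{ab})=e^F,\qquad F-\hat F\ \text{bounded},\qquad F^{ab}F_aF_b\le2d.$$

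*Proof.* The assertion passes to products, and on a half-line we take $F=\log(2/\xi^2)$. So let $P$ be a simplex.

On the tube over $P$, the metric $dd^c\hat F$ is complete and has bounded geometry, and $\log\det(\hat F_{ab})-\hat F$ is bounded with all derivatives. This is checked as in Lemma 1.2, by eliminating the largest barycentric coordinate. Under these hypotheses the theorem of Cheng and Yau [CY] gives a unique solution $F$ for which $F-\hat F$ is bounded with all derivatives and $dd^cF\asymp dd^c\hat F$. By uniqueness $F$ depends only on $\xi$. In particular $G=F^{ab}F_aF_b$ is bounded.

Put $V^a=F^{ab}F_b$ and $Q_{ab}=F_{abc}V^c$, and take norms and traces with respect to $(F_{ab})$. Differentiating the equation gives
$$F^{ab}F_{abc}=F_c,\qquad F^{ab}F_{abce}V^cV^e=G+|Q|^2 .$$
Thus $\mathrm{tr}\,Q=G$. From $G_c=2F_c-F_{abc}V^aV^b$ we obtain
$$F^{ce}G_{ce}=2d-3G+|Q|^2\ge (G-d)(G-2d)/d .$$
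For $\epsilon>0$ the function $G-\epsilon F$ attains its maximum, and there $(G-d)(G-2d)\le\epsilon d^2$. Since $F$ is bounded below, letting $\epsilon\to0$ gives $G\le2d$. □

The gradient bound is a version of the estimate of Fox [Fo] and Hildebrand [Hi] for the canonical potential of a convex cone.

**Theorem 3.2.** a) *There is a unique smooth function $\varphi_Y$ on $Y$ with*
$$\omega_Y:=\theta+dd^c\varphi_Y>0,\qquad\omega_Y^{n-d}=e^{\varphi_Y}\Omega_Y,\qquad\varphi_Y=O(\log h_Y).$$

b) *In rescaled coordinates, $\omega_t\to\omega_Y+dd^cF$ smoothly over compact subsets of $Y\times P$.*

*Proof.* Over a compact subset of $Y\times P$, the functions $z_a$, $a\in J$, tend to zero with all derivatives. So smooth functions on $\tilde{\mathcal X}$ converge smoothly to their restrictions to $Y$, while $y_a/\sigma_a\to\xi_a$ and $y_o/L\to\xi_o$.

By Theorem 2.2, the functions $\Phi_t=\varphi_t+2\sum_{a\in B}\log\sigma_a$ are locally bounded, and $\omega_t$ is locally uniformly equivalent to the Euclidean metric. The interior Evans–Krylov and Schauder estimates give a smoothly convergent subsequence. Since $\Phi_t$ has period $2\pi/\sigma_a$ in $\mathrm{Im}\,\zeta_a$, the limit depends on $\zeta$ only through $\xi$. A change of chart alters $\zeta$ by $o(1)$, so the local limits define a function $\Phi$ on $Y\times P$. It satisfies $\theta+dd^c\Phi>0$ and
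$$(\theta+dd^c\Phi)^n=e^\Phi\,\Omega_Y\wedge\prod_{a\in B}\sqrt{-1}\,d\zeta_a\wedge d\bar\zeta_a,\qquad \Phi-\hat F=O(\log h_Y).\tag{3.1}$$

We show that these properties determine $\Phi$. Let $\Phi'$ be a second such function, and put
$$\Psi=\tfrac12\hat F-(d+1)\log\Big(1+\sum_{a\in B}\xi_a\Big)-c\,h_Y,$$
with $c$ so small that $\theta+dd^c\Psi\ge0$. For every constant $C$, the function $\Psi-\hat F+C\log h_Y$ tends to $-\infty$ at infinity in $Y\times P$. Hence for small $\epsilon>0$ the function $\Phi-\Phi'+\epsilon(\Psi-\Phi)$ attains its maximum. At that point
$$\theta+dd^c\Phi'\ge(1-\epsilon)(\theta+dd^c\Phi),$$
so $\Phi-\Phi'\le-n\log(1-\epsilon)$ there. The maximum is therefore at most $C\epsilon$. Letting $\epsilon\to0$ gives $\Phi\le\Phi'$, and equality follows by symmetry. The same argument without the variables $\xi$ proves uniqueness in (a).

First take $\sigma_a=\sqrt L$, so that $P$ is an orthant. Then (3.1) is invariant under replacing $\Phi$ by $\Phi(\cdot,(\lambda_a\xi_a))+2\sum\log\lambda_a$, for any $\lambda_a>0$. By uniqueness, $\Phi+2\sum_{a\in B}\log\xi_a$ is a function on $Y$. After adding a constant, it is the function required in (a).

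For general scales, $\varphi_Y+F+\log(n!/(n-d)!)$ satisfies (3.1). It is therefore the only possible limit, which proves (b). □

The metric $\omega_Y$ is Kähler–Einstein. Such metrics are constructed for general log canonical pairs in [BG], but we need only the description above. The Laplacian of $Y$ will mean the Friedrichs extension from $C_c^\infty(Y)$. A point has the single eigenvalue $0$.

**Lemma 3.3.** *Zero is a simple eigenvalue of $Y$.*

*Proof.* Passing to the limit in $\omega_t^n\le C\hat\omega^n$ bounds $\omega_Y^{n-d}$ by a volume form of Poincaré type. So $Y$ has finite volume.

For $A_1$ large and then $A_2$ large, the function $v=\varphi_Y+A_1\log(h_Y+A_2)$ is proper and satisfies $dd^cv\le\omega_Y$. The divergence theorem gives $\int_{\{v=s\}}|\nabla v|\le C$ for regular values $s$. By the coarea formula, the cut-off which falls linearly in $v$ from $1$ at $v=s$ to $0$ at $v=2s$ has energy $O(1/s)$. Hence the constants belong to the form domain. The eigenvalue is simple because $Y$ is connected. □

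## §4. Counting functions: local estimates.

For a subset $V\subset X_t$, let $N(V,T)$ be the largest dimension of a space of Lipschitz functions, compactly supported in $V$, on which $\int|\nabla f|^2\le T\int f^2$. Thus $N(X_t,T)=N_{X_t,0}(T)$.

If $\chi_m$ are Lipschitz functions with $\sum\chi_m^2=1$, we have the IMS localization formula
$$\sum_m\int|\nabla(\chi_mf)|^2=\int|\nabla f|^2+\int f^2\sum_m|\nabla\chi_m|^2 .\tag{4.1}$$
In particular, if $\sum|\nabla\chi_m|^2\le\eta$ on $V$, then
$$N(V,T)\le\sum_mN(V\cap\mathrm{supp}\,\chi_m,\ T+2\eta).\tag{4.2}$$
We write $\varrho(s)=\frac\pi2\min(1,\max(0,s))$ and $X_t^H=X_t\cap\{h\le H\}$. The first step is to remove the neighbourhood of $Z$.

**Proposition 4.2.** *Given $T$ and $\eta>0$, there is an $H$ such that $N(X_t,T)\le N(X_t^H,T+\eta)$ for all small $t$.*

*Proof.* By Theorem 2.2, the function $v=\varphi_t-\psi'+\log h+C$ satisfies $1\le v\le C\log h$. By (2.1) and $\omega'\geq\theta/2$,
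$$\Delta v=2\,\mathrm{tr}_{\omega_t}(\omega'-dd^c\log h)-2n\ \ge\ \mathrm{tr}_{\omega_t}\omega'+|\nabla\log h|^2-2n .$$
The arithmetic–geometric mean inequality, Lemma 2.1 and Theorem 2.2(b) give
$$\mathrm{tr}_{\omega_t}\omega'\ge c\,(e^{\alpha h/2}h^{-C})^{1/n}\ge c\,h\log h.$$
For any positive function $v$ one has $\int|\nabla f|^2\ge\int(\Delta v/v)f^2$. We obtain the Hardy inequality
$$\int\Big(h+\frac{|\nabla\log h|^2}{\log h}\Big)f^2\le C\int\big(|\nabla f|^2+f^2\big).\tag{4.3}$$

Apply (4.1) to $\cos\gamma$ and $\sin\gamma$, where $\gamma=\varrho(K^{-1}\log h-1)$. We have
$$|\nabla\gamma|^2\le\frac5K\,\frac{|\nabla\log h|^2}{\log h}.$$
By (4.3), if $K$ is large, the last term of (4.1) is at most $\frac\eta2\int f^2$ whenever $\int|\nabla f|^2\le T\int f^2$. Hence
$$N(X_t,T)\le N(\{h\le e^{2K}\},T+\eta)+N(\{h\ge e^K\},T+\eta).$$
For large $K$ the last term vanishes, again by (4.3). □

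Put $r_a=\log y_a$ for $a\in\mathcal A$, and list these numbers as $r_{(0)}\ge r_{(1)}\ge\cdots$, with $r_{(m)}=0$ for $m\ge|\mathcal A|$. On $X_t^H$ we have $r_{(0)}=\Lambda+O(1)$. By Theorem 2.2(c) we also have $|\nabla r_a|\le C(H)$ there.

The next result is the source of the thresholds.

**Proposition 4.3.** *Let $d\ge1$, $H$ and $\eta>0$ be given. For $R$ large and $t$ small,*
$$N\big(X_t^H\cap\{r_{(d)}\ge R\},\ d/4-\eta\big)=0.$$
*If $d>k$, the set in question is empty.*

*Proof.* Points with $h\le H$ and $r_{(d)}\to\infty$ accumulate on strata of depth at least $d$. This proves the last assertion.

For the first, use (4.2) with a partition of unity in the variables $r_a$, subordinate to cubes of a large fixed side $2W$. If the assertion fails, there is a sequence with $R\to\infty$ and $t\to0$, together with non-zero functions $f$ of Rayleigh quotient at most $d/4-\eta/2$, supported in
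$$\{h\le H,\quad r_{(d)}\geq R,\quad |r_a-\log\sigma_a|\le W\text{ for all }a\in\mathcal A\}.$$

Pass to a subsequence so that $\sigma_a\to\infty$ for $a$ in a set $J$, the other $\sigma_a$ are bounded, and all ratios $\sigma_a/L$ converge. Then $|J|=d'+1$ with $d'\ge d$, and $\sigma_o\asymp L$ for some $o\in J$. The supports approach a compact subset of the union of the strata with index set $J$. Restricting $f$, we may assume that only one stratum $Y$ is involved. In rescaled coordinates the supports then lie over a compact subset of $Y\times P$.

Consider the function $u=F((y_a/\sigma_a)_{a\in B})$. By Theorem 3.2 and Lemma 3.1, on the support of $f$ we have $-\Delta u=2d'+o(1)$ and $|\nabla u|^2\le4d'+o(1)$. Therefore
$$(2d'-o(1))\,\|f\|^2\le-2\int f\,\nabla f\cdot\nabla u\le\big(4\sqrt{d'}+o(1)\big)\,\|f\|\,\|\nabla f\| .$$
So the Rayleigh quotient of $f$ is at least $d'/4-o(1)$, a contradiction. □

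**Lemma 4.4.** *Given $H$ and $T$, there is a $C$ with the following property. If the image of $V\subset X_t^H$ under $(r_a)_{a\in\mathcal A}$ is covered by $m$ unit cubes, then $N(V,T)\le Cm$.*

*Proof.* Sort the points of $X_t^H$ by the adapted chart and the index $o$ used for their quasi-charts. For small $t$ we have $o\in\mathcal A$. Within one class, a point is determined by $z'$ and by the quantities $\arg z_\nu$ and $\log(1-\log|z_\nu|)$ for $\nu\ne o$. Over a unit cube these range in a set of bounded diameter. If they differ by at most a small $\epsilon'$ at two points, then the points are at distance at most $C(H)\epsilon'$, by Lemma 1.2 and Theorem 2.2(c). So a maximal $\epsilon$-separated subset of $V$ has at most $C(\epsilon,H)m$ elements.

The $\epsilon$-balls about these elements cover $V$. Since $\mathrm{Ric}=-g$, they have bounded overlap by the Bishop–Gromov theorem. On each of them Buser's inequality [Bu] gives $\int f^2\le C\epsilon^2\int|\nabla f|^2$ for $f$ of mean zero, with $C$ depending only on $n$. For small $\epsilon$, therefore, a non-zero function supported in $V$ with mean zero on every ball has Rayleigh quotient larger than $T$. □

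It remains to describe the regions that give the main term. Let $Y\in\mathcal S_j$, let $J,o,B$ be as in §3, and let $U\Subset Y$ be open.

Near $\overline U$ choose a smooth retraction $q$ onto $Y$. For $a\in B$ choose unitary isomorphisms $\iota_a:\mathcal O(E_a)\to q^*(\mathcal O(E_a)|_Y)$ which are the identity along $Y$. The section $\mathbf e=t^{-1}\bigotimes_{a\in J}s_a$ has no zeros or poles there. Define $\iota_o$ by requiring that $\bigotimes\iota_a$ send $\mathbf e$ to $q^*\mathbf e$.

The map $x\mapsto(q(x),(v_a)_{a\in J})$, where $v_a=\iota_as_a(x)$, is a diffeomorphism near $\overline U$ onto a neighbourhood of the zero section. It takes $X_t$ to $\{\bigotimes v_a=t\,\mathbf e\}$. On this set $v_o$ is determined by the other $v_a$. So for large $M$ the region
$$\mathcal R=\mathcal R(U,o,M)=\{q\in U,\quad M<r_a<\Lambda-M\text{ for }a\in B\}\subset X_t,$$
taken within that neighbourhood, is identified with $\mathbf T_U\times(M,\Lambda-M)^j$. Here $\mathbf T_U$ is the fibre product over $U$ of the unit circle bundles of $\mathcal O(E_a)$, $a\in B$. With connection forms $\vartheta_a$, put
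$$g_{\rm mod}=g_Y+\sum_{a\in B}\big(dr_a^2+4e^{-2r_a}\vartheta_a^2\big).$$
Finally, with $\mu$ running over the Dirichlet eigenvalues of $U$, let
$$c_U(T)=\frac1{(4\pi)^{j/2}\,\Gamma(1+j/2)}\sum_{\mu\le T-j/4}\Big(T-\frac j4-\mu\Big)^{j/2}.$$

**Proposition 4.5.** *Given $U$, $T$ and $\eta>0$, for every sufficiently large $M$ we have*
$$c_U(T-\eta)-o(1)\le\Lambda^{-j}N(\mathcal R,T)\le c_U(T+\eta)+o(1)\qquad\text{as }t\to0 .$$

*Proof.* Take any sequence of points $x\in\mathcal R$ with $M\to\infty$ and $t\to0$, and use the scales $\sigma_a=y_a(x)$. Then all $\kappa_a$ vanish. By Theorem 3.2, the Kähler–Einstein metric converges to $g_Y+\sum4|d\zeta_a|^2/\xi_a^2$. So does $g_{\rm mod}$, because $v_a/z_a$ is smooth and non-zero. Hence the ratio of the two metrics is as close to $1$ as we please on $\mathcal R$, once $M$ is large and $t$ is small. It suffices to count Dirichlet eigenvalues for $g_{\rm mod}$.

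That metric is invariant under the torus. Functions orthogonal to the invariant ones have Rayleigh quotient at least $e^{2M}/4$. On invariant functions, conjugation by $e^{\sum r_a/2}$ turns the Laplacian into
$$\Delta_Y+j/4-\sum_{a\in B}\partial_{r_a}^2.$$
Its Dirichlet eigenvalues are $\mu+j/4+\pi^2|m|^2/(\Lambda-2M)^2$, with $m\in\mathbf Z_{>0}^j$. Counting lattice points in a ball finishes the proof. □

## §5. Counting functions: the leading term.

**Theorem 5.1.** *The assertions of the main theorem about the spectra of the strata hold, and so do parts* (a) *and* (b).

*Proof.* We first take $w=0$. For any choice of open sets $U_Y\Subset Y$, $Y\in\mathcal S_j$, the regions $\mathcal R(U_Y,o,M)$ are disjoint when $M$ is large. Indeed, the sets $\overline U_Y$ are disjoint, and $r_o>\Lambda-M$ on $\mathcal R(U_Y,o,M)$. There are $j+1$ choices of $o$ for each $Y$. Proposition 4.5 thus gives, for every $\eta>0$,
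$$\liminf_{t\to0}\Lambda^{-j}N(X_t,T)\ge(j+1)\sum_{Y\in\mathcal S_j}c_{U_Y}(T-\eta).\tag{5.1}$$

For the upper bound, let $\eta$ be small, with $T+5\eta<(j+1)/4$ if $j<k$. Choose $H$ by Proposition 4.2. Put
$$\delta=\min(r_{(j)},\Lambda-r_{(1)}),\qquad\gamma_1=\varrho\Big(\frac{r_{(j+1)}-W}W\Big),\qquad\gamma_2=\varrho\Big(\frac{\delta-M-1}W\Big),$$
except that $\gamma_2=\pi/2$ when $j=0$. We use the partition
$$\chi_1=\sin\gamma_1,\qquad\chi_2=\cos\gamma_1\cos\gamma_2,\qquad\chi_3=\cos\gamma_1\sin\gamma_2 .$$
If $W$ is large, then $\sum|\nabla\chi_m|^2\le\eta$ on $X_t^H$, whatever the value of $M$. With $V_m=X_t^H\cap\mathrm{supp}\,\chi_m$, we get
$$N(X_t,T)\le\sum_{m=1}^3N(V_m,T+3\eta).$$

On $V_1$ we have $r_{(j+1)}\ge W$. For large $W$ the first term vanishes by Proposition 4.3. Fix such a $W$.

The set $V_2$ is empty if $j=0$. Otherwise, on $V_2$ we have $r_{(0)}=\Lambda+O(1)$ and $r_{(m)}=O(1)$ for $m>j$. Moreover, either $r_{(j)}=O(1)$ or $r_{(1)}=\Lambda+O(1)$. This leaves $j-1$ free variables, so the second term is $O(\Lambda^{j-1})$ by Lemma 4.4.

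On $V_3$ we have $r_{(j+1)}\le2W$, while $r_{(1)},\dots,r_{(j)}$ lie in $(M,\Lambda-M)$. For each $Y\in\mathcal S_j$ choose $U_Y\Subset Y$ containing the compact set where $h\le H$ and $r_l\le2W$ for all $l\notin J$. By compactness, $V_3$ lies in the union of the regions $\mathcal R(U_Y,o,M)$ when $M$ is large and $t$ is small. For this choice of the $U_Y$, Proposition 4.5 gives
$$\limsup_{t\to0}\Lambda^{-j}N(X_t,T)\le(j+1)\sum_{Y\in\mathcal S_j}c_{U_Y}(T+4\eta)<\infty.\tag{5.2}$$

As $U$ exhausts $Y$, its Dirichlet eigenvalues decrease to the min–max values of $\Delta_Y$. Comparing (5.1) with (5.2), we see that $\sup_Uc_U(T)$ is finite for every admissible $T$. Hence only finitely many min–max values lie below any number less than $1/4$, or below any number at all if $j=k$. Together with Lemma 3.3, this proves the assertions about the strata. It also shows that
$$\sup_Uc_U(T)=\frac{N_{Y,j/2}(T-j/4)}{(4\pi)^{j/2}\,\Gamma(1+j/2)} .$$
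This function of $T$ is continuous if $j\ge1$, and it is continuous away from the eigenvalues if $j=0$. Letting $\eta\to0$ in (5.1) and (5.2) proves (a) and (b) for $w=0$.

For $w>0$ we have
$$N_{X_t,w}(T)=w\int_0^T(T-s)^{w-1}N(X_t,s)\,ds .\tag{5.3}$$
Dominated convergence and the beta integral give the stated formulas. □

**Corollary 5.2.** *Let $f_j$ be the number of $j$-cells of the dual complex, where $0\le j\le k$. For all sufficiently small $s>0$,*
$$N_{X_t,0}(j/4+s)\sim\frac{(j+1)\,f_j\,s^{j/2}}{(4\pi)^{j/2}\,\Gamma(1+j/2)}\,\Lambda^j .$$
*Hence the spectra of the fibres $X_t$ determine $k$, all the $f_j$, and the Euler characteristic of the dual complex.*

*Proof.* For small $s$, only the simple eigenvalue $0$ of each stratum contributes. □

**Corollary 5.3.** *Let $X_t=\{\ell_1\cdots\ell_m=tf\}\subset\mathbf P^{n+1}$, where $m\ge n+3$, the $\ell_a$ are general linear forms and $f$ is a general form of degree $m$. For $T>n/4$,*
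$$N_{X_t,0}(T)\sim(n+1)\binom m{n+1}\frac{(T-n/4)^{n/2}}{(4\pi)^{n/2}\,\Gamma(1+n/2)}\,\Lambda^n .$$

*Proof.* The canonical bundle $\mathcal O(m-n-2)$ is ample, and $Z\subset\{f=0\}$. Near a point of $Z$, the total space is the product of a smooth factor with the toric variety $z_0\cdots z_d=tf$. Its toric boundary is $X_0+\{f=0\}$, so this pair is log canonical. Since $\{f=0\}$ is Cartier and contains $Z$, removing it makes the log discrepancies over $Z$ positive. The family is therefore dlt. The strata of depth $n$ are $\binom m{n+1}$ points. □

**Remark 5.4.** When $n=1$, each node corresponds to a geodesic of length $\ell\asymp1/L$, so $\log(1/\ell)=\Lambda+O(1)$. For these families, part (b) is the compact case of the formula in [HJL], with each pinching geodesic counted once for each orientation. Part (a) is then the theorem of [CC], and part (c) is that of [JiZ].

Accumulation in higher dimensions has been studied for hyperbolic 3-manifolds [CD] and for explicitly prescribed necks [Ju]. In both settings there is a single long direction. Cao [Ca] studies the eigenvalues that tend to zero in degenerations of Kähler manifolds. We know of no earlier accumulation law for Kähler–Einstein metrics with $n\ge2$, apart from what follows by taking products with curves.

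## §6. Error terms for smooth total spaces.

In this section $Z$ is empty and $j\ge1$. Then $h$ is constant and $\omega_t\asymp\hat\omega$. By interior estimates, $\varphi_t-\psi$ is bounded with all derivatives in quasi-charts.

Let $Y\in\mathcal S_j$. Its quasi-charts are defined as in §1, with no coordinate eliminated. By Kobayashi [Ko], $Y$ has a complete Kähler–Einstein metric, uniformly equivalent to the Euclidean metric in these charts. Its potential is $u_Y-2\sum_{l\notin J}\log y_l$, where $u_Y$ is bounded with all derivatives. By Theorem 3.2(a), this metric is $\omega_Y$.

We extend the model of §4 over all of $Y$. Patch the local Euler fields $\sum_{a\in J}(z_a\partial_{z_a}+\bar z_a\partial_{\bar z_a})$ by a partition of unity. The result vanishes on $\overline Y$ and has the Euler field of the normal bundle as its linearization. It is therefore the Euler field of a tubular neighbourhood [BLM], and we let $q$ be the projection.

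For $l\notin J$, the derivative of $\log z_l$ along this field is smooth and vanishes on $\overline Y$. Integrating along rays gives $z_l\circ q=z_le^{f_l}$, with $f_l$ smooth and zero on $\overline Y$. So there are smooth isomorphisms $\iota_l$ taking $s_l$ to $s_l\circ q$. The construction before Proposition 4.5 now applies over all of $Y$, with the tensor products taken over $\mathcal A$.

Put
$$\delta=\min_{a\in B}\min(r_a,\Lambda-r_a),\qquad b=\max_{l\notin J}r_l\circ q,$$
with $b=0$ if $J=\mathcal A$. For large $M$, the subset $\mathcal R'=\{\delta\ge M,\ b\le\delta\}$ of $\mathbf T_Y\times\mathbf R^j$ is identified with a subset of $X_t$.

**Lemma 6.1.** *On $\mathcal R'$, the Kähler–Einstein metric is $(1+O(e^{-c\delta}))\,g_{\rm mod}$.*

*Proof.* Let
$$\epsilon=\sum_{a\in B}\frac1{y_a}+\sum_{a\in\mathcal A\setminus\{o\}}\frac{y_a}L,\qquad \tilde\varphi=u_Y\circ q-2\sum_{a\in\mathcal A\setminus\{o\}}\log y_a+\log\frac{2^jn!}{(n-j)!}.$$
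On $\mathcal R'$ we have $\epsilon\le Ce^{-\delta}$. We work on the part of $\{\epsilon\le\epsilon_0\}$ near $\overline Y$, for a small $\epsilon_0$.

In quasi-charts there, smooth functions vanishing on $\overline Y$ are $O(\epsilon)$ with all derivatives. The same is true of $1+\log|z_a|^2/y_a$ for $a\in B$. Hence $\tilde\varphi$ differs by $O(\epsilon)$, with all derivatives, from the product solution of §3. It follows that $\tilde\omega=\theta+dd^c\tilde\varphi$ and $g_{\rm mod}$ agree up to $O(\epsilon)$, and that $\tilde\omega^n=(1+O(\epsilon))e^{\tilde\varphi}\Omega_t$.

The function $u=\varphi_t-\tilde\varphi$ is bounded with all derivatives. It satisfies
$$\mathcal Lu=u+O(\epsilon),\qquad\mathcal L=\int_0^1\mathrm{tr}_{(1-s)\tilde\omega+s\omega_t}\,dd^c\,ds .$$
Since $\log\epsilon$ has bounded derivatives, $\mathcal L(\epsilon^c)\le\epsilon^c/2$ for small $c$. The maximum principle for $\pm u-C\epsilon^c$ gives $|u|\le C\epsilon^c$. Interpolation with the bound on third derivatives gives $|dd^cu|\le C\epsilon^{c/3}$. □

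For a small $c>0$, put $\varepsilon(r)=e^{-cr}+e^{-c(\Lambda-r)}$. On the model we write $\varepsilon=\sum_{a\in B}\varepsilon(r_a)\asymp e^{-c\delta}$.

**Lemma 6.2.** *Fix $M$, and suppose $|v(r)|\le C\varepsilon(r)$. The operator $\sum_{a\in B}(-\partial_{r_a}^2+v(r_a))$ on $(M,\Lambda-M)^j$ has*
$$\frac{\max(E,0)^{j/2}\,\Lambda^j}{(4\pi)^{j/2}\,\Gamma(1+j/2)}+O(\Lambda^{j-1})$$
*Dirichlet eigenvalues up to $E$, uniformly for bounded $E$.*

*Proof.* For $j=1$ and $E=\kappa^2$ we count the zeros of a solution of $-f''+vf=\kappa^2f$. By Lyapunov's inequality, the integral of $\min(r,\Lambda-r)(\kappa^2+|v|)$ between consecutive zeros is at least $1$. So there are $O(1)$ zeros where $\min(r,\Lambda-r)\le1/\kappa$.

On the remaining interval, the Prüfer angle has derivative $\kappa+O(|v|/\kappa)$, and
$$\int|v|/\kappa\le\int\min(r,\Lambda-r)\,|v|=O(1).$$
The count is thus $\kappa\Lambda/\pi+O(1)$. In other words, there are boundedly many negative eigenvalues, all bounded below, and the $m$-th eigenvalue is otherwise $\pi^2(m+O(1))^2/\Lambda^2$. The general case follows by separating variables and counting lattice points. □

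**Theorem 6.3.** *Part* (c) *of the main theorem holds.*

*Proof.* The argument below is uniform when $T$ is decreased, so by (5.3) we may take $w=0$. We make two preparations.

First, a relative error $O(\varepsilon)$ in the metric can be exchanged for a potential $O(\varepsilon)$. Indeed, such an error places the energy between the integrals $\int m^2|\nabla f|^2$ for $m=1\pm C\varepsilon$. We have
$$\int m^2|\nabla f|^2=\int|\nabla(mf)|^2-\int\frac{\Delta m}{m}(mf)^2,\tag{6.1}$$
and $\Delta m=O(\varepsilon)$ in the model.

Second, choose $\tau>\max(0,T-j/4)$, with $\tau<1/4$ if $j<k$. Let $\Pi$ be the spectral projection of $\Delta_Y$ for $[0,\tau]$. It has finite rank by Theorem 5.1. On a complete manifold, eigenfunctions below the essential spectrum decay exponentially in $L^2$, together with their gradients (Agmon's estimate [Ag]). Since $b$ is Lipschitz on $Y$,
$$\int_{\{b\ge s\}}\big(|\nabla f|^2+f^2\big)\le Ce^{-cs}\|f\|^2\qquad\text{for }f\in\mathrm{Ran}\,\Pi .\tag{6.2}$$

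*Upper bound.* Repeat the localization of §5, now with
$$\gamma_1=\varrho\Big(\frac{r_{(j+1)}-\max(W,\delta/2)}W\Big),\qquad\gamma_2=\varrho\Big(\frac{\delta-4W}W\Big).$$
For large $W$, the sets $V_1$ and $V_2$ contribute $0$ and $O(\Lambda^{j-1})$, as before. On $V_3$ we have $\delta\geq 4W$ and $r_{(j+1)}\le3\delta/4$. So $V_3$ splits into pieces contained in the regions $\mathcal R'$, with $M=4W$, and on these pieces the two definitions of $\delta$ agree. There we keep the error in (4.1) as a potential:
$$\sum|\nabla\chi_m|^2\le\eta\,\mathbf 1_{\{\delta\le5W\}}+\eta\,\mathbf 1_{\{b\ge\delta/3\}} .$$
For fixed $(r_a)_{a\in B}$, estimate (6.2) gives the operator inequality
$$\mathbf 1_{\{b\ge\delta/3\}}\le 2\,\Pi\,\mathbf 1_{\{b\ge\delta/3\}}\Pi+2(1-\Pi)\le C\varepsilon+2(1-\Pi)$$
on $L^2(Y)$, after decreasing $c$.

Pass to $g_{\rm mod}$ by Lemma 6.1 and (6.1), and discard the non-invariant functions as in Proposition 4.5. Each region then contributes at most the number of eigenvalues up to $T$ of
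$$\Delta_Y-2\eta(1-\Pi)+j/4+\sum_{a\in B}\big(-\partial_{r_a}^2-v(r_a)\big),$$
where $0\le v\le2\eta$ and $v(r)\le C(W)\varepsilon(r)$. On the kernel of $\Pi$ this operator is at least $\tau+j/4-2(j+1)\eta$, which exceeds $T$ for small $\eta$. On the range of $\Pi$, Lemma 6.2 gives the required bound.

*Lower bound.* Let $G$ be a torus-invariant function with $G(\cdot,r)\in\mathrm{Ran}\,\Pi$, vanishing on the boundary of $(M,\Lambda-M)^j$. Use the test function $f=G\sin\varrho(\delta/2-b)$. For large $M$, the test functions belonging to different pairs $(Y,o)$ have disjoint supports. Apply (6.2) to $G(\cdot,r)$ and to $\partial_{r_a}G(\cdot,r)$. With Lemma 6.1 this gives
$$\int_{X_t}\big(|\nabla f|^2-Tf^2\big)\le\int\big((1+C\varepsilon)|\nabla G|^2-(T-C\varepsilon)G^2\big),$$
where the right side is computed in the model. Multiplication by a function of $r$ preserves the class of functions $G$. By (6.1) and Lemma 6.2, the right side is negative definite on a space of dimension
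$$\frac{N_{Y,j/2}(T-j/4)}{(4\pi)^{j/2}\,\Gamma(1+j/2)}\,\Lambda^j-O(\Lambda^{j-1}).$$
Summing over $(Y,o)$ completes the proof. □

**Remark 6.4.** Two questions remain open. We have not proved the error term in (c) when $Z$ is non-empty. Nor do we treat stable models that are not dlt, such as those whose central fibre has simple elliptic or cusp singularities. For these, some log discrepancy over $Z$ vanishes, and the factor $e^{-\alpha h}$ in (1.2), on which (4.3) depends, is lost.
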